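\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\Tm}{T_{\rm max}}

\begin{document}

\title{A short proof of the stability dichotomy for constant equilibria\\ of the fully parabolic Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Kim and Kim proved that the constant state $(A,A)$ of the fully parabolic Keller-Segel system on $\R^d$, $d\ge2$, is nonlinearly stable for $A\le1$ and nonlinearly unstable for $A>1$, with decay rates for all derivatives in the stable range. We give a short, self-contained proof of these results. For $A<1$ and $A=1$ alike, global existence, stability and every decay rate follow from one pointwise bound on the Fourier transform of the solution. Instability follows from the contraction estimate that gives local existence. In the critical case we need fewer assumptions on the data.
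\end{abstract}

\section{Introduction}

The Keller-Segel model \cite{KS70} dates from 1970. It describes cells that diffuse while drifting up the gradient of a chemical which they secrete. With all coefficients set to one, the cell density $b$ and the chemical concentration $a$ satisfy
\begin{equation}\label{KS}
\partial_t b-\Delta b=-\nabla\cdot(b\nabla a),\qquad\qquad \partial_t a-\Delta a=b-a.
\end{equation}
Much of the literature asks whether diffusion keeps solutions regular or the drift makes them blow up; see \cite{BDP06} for the role of the mass in a planar model, and the survey \cite{BBTW15}. Near a steady state this becomes a question of stability. Its linearized form already appears in \cite{KS70}, and Schaaf \cite{S85} treated steady states of more general systems.

For constant states, thresholds are known in several settings. Winkler \cite{W19} found a critical mass for a parabolic-elliptic model in a ball. On $\R^d$, with $\partial_ta$ deleted from \eqref{KS}, Cygan, Karch, Krawczyk and Wakui \cite{CKKW21} showed that $(A,A)$ is stable if $A<1$ and unstable if $A>1$. For the same model, Miyake, Wakui and Yamada \cite{MWY26} proved stability at $A=1$ under small $L^{d/2}$ perturbations when $d\ge3$. For the fully parabolic system, Guo and Hwang \cite{GH10} proved nonlinear instability in a box. The complete dichotomy on $\R^d$, $d\ge2$, including the case $A=1$, is due to Ahn, Kim and Kim \cite{AKK26}.

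Our purpose is to give a simpler proof of the three theorems of \cite{AKK26} that make up this dichotomy. For $A\ge0$, the perturbation $u=(n,c)=(b-A,a-A)$ solves
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\partial_tn-\Delta n+A\Delta c=-\nabla\cdot(n\nabla c),\\
&\partial_tc+(1-\Delta)c=n,\\
&u(0)=u_0=(n_0,c_0),
\end{aligned}
\right.\qquad x\in\R^d,\ t>0.
\end{equation}
We fix $d\ge2$ and a real number $s>\frac d2$, and take data in $X:=(H^s\times H^{s+1})(\R^d)$.

\begin{definition}
The state $(A,A)$ is \emph{nonlinearly stable} in a norm $\|\cdot\|_Z$ if, for each $\varepsilon>0$, all $u_0\in X$ with $\|u_0\|_Z$ small enough give global solutions $u\in\mathcal C([0,\infty);X)$ with $\sup_t\|u(t)\|_Z\le\varepsilon$. Otherwise it is \emph{nonlinearly unstable}.
\end{definition}

The proof differs from the original one in three ways.
\begin{itemize}
\item {\bf One argument for both stable cases}. In \cite{AKK26}, the cases $A<1$ and $A=1$ have separate bootstrap arguments in different norms, each with its own proof of continuity in time. Here both reduce to a time-independent convolution equation, $g=K(f+g*g)$.
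\item {\bf All derivatives at once}. In \cite{AKK26}, global existence and decay require energy estimates of every order, Kato-Ponce and Gagliardo-Nirenberg inequalities, and nonlinear differential inequalities. Here they come from integrating a pointwise bound.
\item {\bf Instability without stopping times}. In a norm weighted by the linear growth rate, the local existence lemma already reaches the escape time and bounds the nonlinear error there.
\end{itemize}
No result of \cite{AKK26} is used. Besides elementary analysis, we need only that $H^s$ is an algebra and the basic $L^2$ estimate for the heat equation.

We write $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$, $r=|\xi|$, $D^m=(-\Delta)^{m/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$ and $\|\cdot\|_{L^1\cap L^\infty}=\|\cdot\|_1+\|\cdot\|_\infty$. Convolutions are in $\xi$, and inequalities between functions of $\xi$ hold almost everywhere. Constants $C$, and those implied by $\lesssim$, never depend on time or frequency. In decay estimates they may depend on the data and on the order of the derivative.

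We begin with the subcritical case, \cite[Theorem 1.1]{AKK26}.

\begin{theorem}\label{T1}
Let $0\le A<1$ and $j\in\{0,1\}$. There are $\delta_*,C>0$, depending only on $A$, with the following property. If $u_0\in X$ and
\[
\delta:=\|\wh{n_0}\|_1+\||\xi|^j\wh{c_0}\|_1\le\delta_*,
\]
then \eqref{P} has a unique global solution. It is smooth for $t>0$, it satisfies
\begin{equation}\label{REG}
u\in\mathcal C([0,T];X)\cap L^2(0,T;H^{s+1}\times H^{s+2})
\end{equation}
for every finite $T$, and $\sup_{t\ge0}\big(\|\wh n(t)\|_1+\||\xi|^j\wh c(t)\|_1\big)\le C\delta$. For each integer $m\ge0$ and all $t\ge1$,
\[
\|D^mn(t)\|_2+\|D^mc(t)\|_2\lesssim t^{-\frac m2},\qquad
\|D^m(n-c)(t)\|_2\lesssim t^{-\frac m2-\frac d4-1}+At^{-\frac m2-1}.
\]
\end{theorem}

\begin{remark}\label{RL1}
If also $n_0,c_0\in L^1$, the same proof improves the two rates to $t^{-\frac m2-\frac d4}$ and $t^{-\frac m2-\frac d4-1}(A+t^{-\frac d2})$. For $A=0$ and nonnegative data this is \cite[Remark 1.2]{AKK26}.
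\end{remark}

At the threshold, the Fourier transform of the data is also required to be small in $L^\infty$.

\begin{theorem}\label{T2}
Let $A=1$ and $j\in\{0,1\}$. There are $\delta_*,C>0$, depending only on $d$, with the following property. If $u_0\in X$ and
\[
\delta:=\|\wh{n_0}\|_{L^1\cap L^\infty}+\||\xi|^j\wh{c_0}\|_{L^1\cap L^\infty}\le\delta_*,
\]
then \eqref{P} has a unique global solution. It is smooth for $t>0$, it satisfies \eqref{REG} for every finite $T$, and $\sup_{t\ge0}\big(\|\wh n(t)\|_{L^1\cap L^\infty}+\||\xi|^j\wh c(t)\|_{L^1\cap L^\infty}\big)\le C\delta$. For each integer $m\ge0$ and all $t\ge1$,
\[
\|D^mn(t)\|_2+\|D^mc(t)\|_2\lesssim t^{-\frac m4-\frac d8},\qquad
\|D^m(n-c)(t)\|_2\lesssim t^{-\frac m4-\frac d8-\frac12}.
\]
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{AKK26} is the case $j=1$ under the further assumptions $n_0,\nabla c_0\in L^1$ and $\wh{c_0}\in L^\infty$.
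\end{remark}

Above the threshold we recover \cite[Theorem 1.3]{AKK26}, with the same formula for the escape time.

\begin{theorem}\label{T3}
Let $A>1$. There are $C_0>1$ and $\eta_0>0$ with the following property. For each $\eta\in(0,\eta_0)$ there is $u_0\in X$ with $\|u_0\|_X=\eta$ whose solution exists beyond the time $T_\eta=\frac{4A}{(A-1)^2}\ln\frac{C_0\eta_0}{\eta}$ and satisfies
\[
\min\{\|n(T_\eta)\|_2,\ \|c(T_\eta)\|_2,\ \|\nabla c(T_\eta)\|_2\}\ge\frac{\eta_0}2.
\]
In particular, $(A,A)$ is nonlinearly unstable in $X$.
\end{theorem}

Here is the plan. Section~\ref{S2} contains the linear propagator and the local theory. In Section~\ref{S3} we prove, for $A<1$, that
\begin{equation}\label{MAIN}
|\wh n(t,\xi)|+\rho(t)|\xi|\,|\wh c(t,\xi)|\le g(\xi)\,e^{-\sqrt{\rho(t)|\xi|}},
\end{equation}
where $\rho(t)=t^{1/2}$ and $g$ is built from the data alone. The factor $g$ gives stability, and the exponential gives smoothness and decay. In Section~\ref{S4}, one more estimate at low frequencies gives \eqref{MAIN} for $A=1$, with $\rho(t)=\min\{t^{1/2},t^{1/4}\}$. Section~\ref{S5} treats $A>1$.

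The underlying techniques are known. Dominating a Fourier transform by a solution of a convolution inequality goes back to work on the Navier-Stokes equations by Le Jan and Sznitman \cite{LS97} and Bhattacharya et al.\ \cite{B03}. We use the deterministic form of this idea, combined with an exponential weight, as in the work of Lemari\'e-Rieusset; see \cite{LR19}. Such weights were used by Foias and Temam \cite{FT89}, and Oliver and Titi \cite{OT00} derived the decay of higher derivatives from them. Pointwise Fourier estimates for Keller-Segel systems near zero appear in \cite{BCGK04,BBB22}. The critical length scale $t^{1/4}$ is that of \cite{AKK26,MWY26}. The instability proof follows the classical passage from linear to nonlinear growth (see, e.g., \cite{SS00}), with data on a thin frequency shell as in \cite{AKK26}. What we add is the particular bound \eqref{MAIN}, and the observation that it propagates throughout the range $A\le1$.

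\section{Preliminary}\label{S2}

The linear part of \eqref{P} is $\partial_t\wh u+L\wh u=0$, where
\[
L=\begin{pmatrix}r^2&-Ar^2\\-1&1+r^2\end{pmatrix}.
\]
Put $q=\sqrt{1+4Ar^2}$. The eigenvalues of $L$ are $\lambda:=r^2+\frac{1-q}2$ and $\lambda+q$, and $(\frac{q+1}2,1)^{\mathsf T}$ is an eigenvector for $\lambda$. The propagator $S(t)$ is the Fourier multiplier with symbol
\[
(S_{ik}(t))=e^{-tL}=e^{-\lambda t}\left[e^{-qt}\,\mathrm{Id}+\frac{1-e^{-qt}}{q}\begin{pmatrix}\frac{q+1}2&Ar^2\\[2pt]1&\frac{q-1}2\end{pmatrix}\right].
\]
To check this, note that the last matrix is $(\lambda+q)\mathrm{Id}-L$, and apply both sides to the two eigenvectors. Since $1\le q\le1+2Ar^2$, all entries are nonnegative and
\begin{equation}\label{ENT}
S_{11},S_{22}\le e^{-\lambda t},\qquad S_{21}\le\min\{1,t\}e^{-\lambda t},\qquad S_{12}=Ar^2S_{21},\qquad S_{22}\le e^{-t}e^{-\lambda t}+S_{12}.
\end{equation}

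If $A\le1$, both eigenvalues are nonnegative, so $\lambda\ge\det L/\operatorname{tr}L=r^2(1-A+r^2)/(1+2r^2)$. Hence
\begin{equation}\label{LAM}
\lambda\ge\tfrac{1-A}2\,r^2\quad\text{if }A<1,\qquad\qquad \lambda\ge\tfrac13\min\{r^2,r^4\}\quad\text{if }A=1.
\end{equation}
Let $\mu:=-\min_\xi\lambda$, which vanishes for $A\le1$. For $A>1$, the identity $4A\lambda=(q-A)^2-(A-1)^2$ shows that $\mu=\frac{(A-1)^2}{4A}$, and that $\lambda=-\mu$ at the radius $r_*>0$ where $q=A$.

By Duhamel's formula, $u\in\mathcal C([0,T];X)$ solves \eqref{P} exactly when $u=\Gamma u$. Here, for piecewise continuous $v=(v_1,v_2)$ with values in $X$,
\[
(\Gamma v)(t):=S(t)u_0-\int_0^tS(t-\tau)\big(\nabla\cdot(v_1\nabla v_2)(\tau),\,0\big)\ud\tau.
\]
We record the standard local theory in a form that keeps track of $\mu$. The proof is in Appendix~\ref{A1}.

\begin{lemma}\label{LWP}
Let $A\ge0$ and $u_0\in X$. Then \eqref{P} has a unique maximal solution $u\in\mathcal C([0,\Tm);X)$. It satisfies \eqref{REG} for $T<\Tm$, and it is unbounded in $X$ if $\Tm<\infty$. Moreover, there is $M=M(A,d,s)\ge1$ such that, whenever
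\[
8M\kappa(T)\|u_0\|_X\le1,\qquad\text{where}\quad\kappa(T):=M\int_0^T(1+y^{-1/2})e^{\mu(T-y)}\ud y,
\]
we have $T<\Tm$, the iterates $\Gamma^k0$ converge to $u$ in $\mathcal C([0,T];X)$, and
\begin{equation}\label{ERR}
\|u(T)-S(T)u_0\|_X\le4M^2\kappa(T)e^{\mu T}\|u_0\|_X^2.
\end{equation}
\end{lemma}

We shall also use the following bound, obtained by splitting the integral at $\tau=1/\nu$:
\begin{equation}\label{INT}
\int_0^te^{-\nu(t-\tau)}\tau^{\theta-1}\ud\tau\le(1+\theta^{-1})\,\nu^{-\theta},\qquad \nu>0,\quad0<\theta\le1.
\end{equation}

\section{Subcritical Case: Proof of Theorem~\ref{T1}}\label{S3}

Let $u=(n,c)$ be the maximal solution from Lemma~\ref{LWP}.

\subsection{A Priori Estimates}

In this subsection we allow $0\le A\le1$. Set
\[
\rho(t):=\begin{cases}t^{1/2},&A<1,\\ \min\{t^{1/2},t^{1/4}\},&A=1,\end{cases}
\qquad\Phi_t(\xi):=e^{-\sqrt{\rho(t)r}},\qquad h:=|\wh{n_0}|+\min\{1,r\}|\wh{c_0}|.
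\]
For a nonnegative $g\in L^1\cap L^2$, write $G_t:=g\Phi_t$. We say that $v=(v_1,v_2)$ is \emph{dominated} at a time $t>0$ if
\[
|\wh{v_1}(t)|+\rho(t)r|\wh{v_2}(t)|\le G_t.
\]
For $v=u$ this is \eqref{MAIN}. The weight has the following elementary properties, which are checked in Appendix~\ref{A2}.

\begin{lemma}\label{WT}
For $0<\tau<t$, with constants $C=C(A)$ and $C_d=C_d(d)$,
\begin{gather}
(1+\rho(t)r)^3e^{-\lambda t/2}\le C\Phi_t,\label{W1}\\
(1+\rho(t)r)\,e^{-\lambda(t-\tau)/2}\,\Phi_\tau\le C(1+\rho(\tau)r)\,\Phi_t,\label{W2}\\
Q_t:=\frac{G_t*G_t}{\Phi_t}\le\min\big\{g*g,\ C_d\,\rho(t)^{-d}\|g\|_\infty^2\big\}.\label{W3}
\end{gather}
\end{lemma}

The next proposition reduces \eqref{MAIN} to an inequality in which the solution does not appear.

\begin{proposition}\label{DOM}
Define
\[
I_g(t):=\int_0^te^{-\lambda(t-\tau)/2}\Big(\frac r{\rho(\tau)}+r^2\Big)Q_\tau\ud\tau.
\]
There is $K_0=K_0(A)$ such that, if $K_0(h+I_g(t))\le g$ for all $t>0$, then \eqref{MAIN} holds for $0<t<\Tm$.
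\end{proposition}

\begin{proof}
\emph{Step 1: $\Gamma$ preserves domination.} Write $\rho=\rho(t)$. We have
\[
\min\{1,t\}=\min\{1,\rho\}^2,\qquad\rho e^{-t}\le\min\{1,\rho\},\qquad r\min\{1,\rho\}\le\min\{1,r\}(1+\rho r).
\]
So \eqref{ENT} gives $S_{11}+\rho rS_{21}\le(1+\rho r)e^{-\lambda t}$ and
\[
S_{12}+\rho rS_{22}\le\big[(1+\rho r)r^2\min\{1,t\}+\rho re^{-t}\big]e^{-\lambda t}\le2\min\{1,r\}(1+\rho r)^3e^{-\lambda t}.
\]
Suppose that $v$ is dominated on $(0,t]$, and let $w=\Gamma v$. For $0<\tau\le t$,
\begin{equation}\label{NL}
|\wh{v_1\nabla v_2}(\tau)|\le|\wh{v_1}(\tau)|*\big(r|\wh{v_2}(\tau)|\big)\le\frac{G_\tau*G_\tau}{\rho(\tau)}=\frac{\Phi_\tau Q_\tau}{\rho(\tau)}.
\end{equation}
The Duhamel term involves only $S_{11}(t-\tau)$ and $S_{21}(t-\tau)$, and both are at most $e^{-\lambda(t-\tau)}$. Therefore
\[
|\wh{w_1}(t)|+\rho r|\wh{w_2}(t)|\le2(1+\rho r)^3e^{-\lambda t}h+\int_0^t(1+\rho r)e^{-\lambda(t-\tau)}\frac r{\rho(\tau)}\Phi_\tau Q_\tau\ud\tau.
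\]
By \eqref{W1} and \eqref{W2}, the right-hand side is at most $K_0(h+I_g(t))\Phi_t$ for some $K_0=K_0(A)$. By hypothesis this is at most $G_t$.

\emph{Step 2: $u$ is dominated.} Let $T\ge0$ be the supremum of those $T'\in[0,\Tm)$ for which $u$ is dominated on $(0,T']$, and suppose that $T<\Tm$. Pointwise bounds survive $L^2$ limits, so $u$ is dominated on $(0,T]$. Let $v^0=u$ on $[0,T]$ and $v^0=0$ afterwards, and put $v^{k+1}=\Gamma v^k$. By Step 1, each $v^k$ is dominated at all positive times. Each $v^k$ equals $u$ on $[0,T]$. Thus, by the semigroup property, the functions $v^k(T+\cdot)$ are the iterates of Lemma~\ref{LWP} for the datum $u(T)$. They converge to $u(T+\cdot)$ on a short interval. Hence $u$ is dominated beyond $T$, a contradiction.
\end{proof}

The function $g$ will come from a convolution equation.

\begin{lemma}\label{CONV}
Let $K>0$, $f\ge0$ and $4K^2\|f\|_1\le1$. Then there is $g\ge0$ such that
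\[
g=K(f+g*g),\qquad\qquad\|g\|_p\le2K\|f\|_p\quad\text{for all }1\le p\le\infty.
\]
\end{lemma}

\begin{proof}
The sequence $g_0=0$, $g_{k+1}=K(f+g_k*g_k)$ is nondecreasing. If $g_k$ satisfies the stated bounds, so does $g_{k+1}$, because Young's inequality gives $\|g_k*g_k\|_p\le4K^2\|f\|_1\|f\|_p\le\|f\|_p$. Conclude by monotone convergence.
\end{proof}

\subsection{Main Proofs}\label{S32}

Let $A<1$. By \eqref{W3}, \eqref{INT} with $\theta=\frac12$ and $\theta=1$, and \eqref{LAM},
\begin{equation}\label{SUB}
I_g(t)\le(g*g)\int_0^te^{-\lambda(t-\tau)/2}\big(r\tau^{-1/2}+r^2\big)\ud\tau\le C\Big(\frac r{\sqrt\lambda}+\frac{r^2}\lambda\Big)\,g*g\le C\,g*g.
\end{equation}
Thus $K_0(h+I_g(t))\le K(h+g*g)$ for some $K=K(A)$. Take $\delta_*=1/(4K^2)$. Since $\|h\|_1\le\delta$ and $h\in L^2$, Lemma~\ref{CONV} with $f=h$ gives $g\in L^1\cap L^2$ with $\|g\|_1\le2K\delta$. Proposition~\ref{DOM} then gives \eqref{MAIN}.

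We derive the consequences of \eqref{MAIN} in a form that also covers $A=1$, using only that
\begin{equation}\label{H}
0\le A\le1,\qquad\text{\eqref{MAIN} holds on }(0,\Tm),\qquad g\in L^1\cap L^p\ \text{ with } p=2\text{ or }p=\infty.
\end{equation}
Put $\sigma=0$ if $p=2$, and $\sigma=\frac d2$ if $p=\infty$. With $\rho=\rho(t)$, H\"older's inequality and scaling give
\begin{equation}\label{MOM}
\|r^kG_t\|_2\lesssim\rho^{-k-\sigma}\quad(k\ge0),\qquad\qquad\|G_t\|_1\lesssim\rho^{-\frac d2-\sigma}.
\end{equation}
By \eqref{MAIN} and Plancherel's theorem, it follows that
\begin{equation}\label{SOB}
\|D^kn(t)\|_2+\rho\,\|D^{k+1}c(t)\|_2\lesssim\rho^{-k-\sigma},\qquad k\ge0,\quad0<t<\Tm.
\end{equation}

\subsubsection{Global Existence.}

Since $|\wh n|\le g$, the equation $\partial_t\wh c+(1+r^2)\wh c=\wh n$ gives $|\wh c(t)|\le|\wh{c_0}|+g/(1+r^2)$. Hence
\begin{equation}\label{STAB}
|\wh n(t)|+r^j|\wh c(t)|\le r^j|\wh{c_0}|+2g,\qquad j=0,1.
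\end{equation}
In particular, $u$ is bounded in $L^2$. Together with \eqref{SOB}, this bounds every Sobolev norm of $u$ on $[t_0,\Tm)$, for each $t_0>0$. Lemma~\ref{LWP} now yields $\Tm=\infty$ and \eqref{REG}. By interpolation, $u$ is continuous on $(0,\infty)$ with values in every $H^k$, and the equations then show that it is smooth in time as well. Integrating \eqref{STAB} in $\xi$ gives the stability bound of Theorem~\ref{T1}, with $C=1+4K$.

\subsubsection{Temporal Decay Rates of $n$ and $c$.}

Suppose that $\partial_tw+(1-\Delta)w=F$ with $w(1)\in L^2$, and that $\|F(t)\|_2\lesssim t^{-\alpha}$ for $t\ge1$, where $\alpha\ge0$. Since $t/\tau\le1+t-\tau$ for $1\le\tau\le t$,
\begin{equation}\label{DAMP}
\|w(t)\|_2\le e^{1-t}\|w(1)\|_2+\int_1^te^{-(t-\tau)}\|F(\tau)\|_2\ud\tau\lesssim t^{-\alpha},\qquad t\ge1.
\end{equation}
For $t\ge1$, $\rho$ is a power of $t$. So \eqref{SOB}, and \eqref{DAMP} with $w=D^mc$ and $F=D^mn$, give
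\begin{equation}\label{DEC1}
\|D^mn(t)\|_2+\|D^mc(t)\|_2\lesssim\rho^{-m-\sigma},\qquad t\ge1.
\end{equation}

\subsubsection{Temporal Decay Rates of $n-c$.}

Subtracting the two equations in \eqref{P}, we find
\[
\partial_t(n-c)+(1-\Delta)(n-c)=-A\Delta c-\nabla\cdot(n\nabla c).
\]
The triangle inequality gives $r^k(G_t*G_t)\le2^{k+1}(r^kG_t)*G_t$. Thus \eqref{NL}, Young's inequality and \eqref{MOM} yield
\[
\|D^m\nabla\cdot(n\nabla c)(t)\|_2\lesssim\rho^{-1}\|r^{m+1}G_t\|_2\|G_t\|_1\lesssim\rho^{-m-2-\sigma}\rho^{-\frac d2-\sigma}.
\]
Also $\|D^m\Delta c(t)\|_2\lesssim\rho^{-m-2-\sigma}$ by \eqref{DEC1}. Applying \eqref{DAMP} to $w=D^m(n-c)$, we obtain
\begin{equation}\label{DEC2}
\|D^m(n-c)(t)\|_2\lesssim\rho^{-m-2-\sigma}\big(A+\rho^{-\frac d2-\sigma}\big),\qquad t\ge1.
\end{equation}
With $\rho=t^{1/2}$ and $\sigma=0$, the bounds \eqref{DEC1} and \eqref{DEC2} are the rates of Theorem~\ref{T1}. If $n_0,c_0\in L^1$, then $h\in L^\infty$, so $g\in L^\infty$ by Lemma~\ref{CONV}. Taking $\sigma=\frac d2$ then gives Remark~\ref{RL1}. \qed

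\section{Critical Case: Proof of Theorem~\ref{T2}}\label{S4}

For $A=1$, the only estimate of Section~\ref{S3} that must be replaced is \eqref{SUB}, because $r^2/\lambda$ is unbounded near $\xi=0$. Let $\chi$ be the indicator function of $\{r<1\}$.

\subsection{A Priori Estimates}

\begin{lemma}\label{CRIT}
Let $A=1$ and $0\le g\in L^1\cap L^\infty$. There is $C=C(d)$ such that
\[
I_g(t)\le C\big(g*g+\|g\|_\infty^2\,\chi\big)\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
If $r\ge1$, then $\lambda\ge r^2/3$ and $r/\rho(\tau)+r^2\le r\tau^{-1/2}+2r^2$, so the computation \eqref{SUB} still applies.

Let $r<1$. By the first bound in \eqref{W3}, the times $\tau\le1$ contribute at most $(g*g)\int_0^1(\tau^{-1/2}+1)\ud\tau=3\,g*g$. For $\tau\ge1$ we have $\rho(\tau)=\tau^{1/4}$. Since $d\ge2$, the second bound in \eqref{W3} gives $Q_\tau\le C_d\,\tau^{-1/2}\|g\|_\infty^2$. As $\lambda\ge r^4/3$, these times contribute at most
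\[
C_d\|g\|_\infty^2\int_0^te^{-r^4(t-\tau)/6}\big(r\tau^{-3/4}+r^2\tau^{-1/2}\big)\ud\tau\le C\|g\|_\infty^2,
\]
by \eqref{INT} with $\theta=\frac14$ and $\theta=\frac12$.
\end{proof}

\subsection{Main Proofs}

By Lemma~\ref{CRIT}, there is $K=K(d)$ such that
\begin{equation}\label{CK}
K_0(h+I_g(t))\le K\big(h+\|g\|_\infty^2\,\chi+g*g\big).
\end{equation}
Define $\delta_*$ by $16K^2(1+\|\chi\|_1)\delta_*=1$, and put $f=h+\delta\chi$. Then $\|f\|_1\le(1+\|\chi\|_1)\delta$ and $\|f\|_\infty\le2\delta$. Lemma~\ref{CONV} provides $g$ with
\[
g=K(h+\delta\chi+g*g),\qquad\|g\|_{L^1\cap L^\infty}\le C\delta,\qquad\|g\|_\infty^2\le16K^2\delta^2\le\delta.
\]
So the right-hand side of \eqref{CK} is at most $g$. By Proposition~\ref{DOM}, \eqref{H} holds with $p=\infty$.

The consequences drawn in Section~\ref{S32} therefore apply. The solution is global, is smooth for $t>0$, and satisfies \eqref{REG}. Taking $L^1\cap L^\infty$ norms in \eqref{STAB} gives the stability bound. Finally, \eqref{DEC1} and \eqref{DEC2} with $\rho=t^{1/4}$ and $\sigma=\frac d2$ are the stated rates. \qed

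\section{Supercritical Case: Proof of Theorem~\ref{T3}}\label{S5}

Let $A>1$, so that $\mu=\frac{(A-1)^2}{4A}>0$. For $v\in X$, put $N(v):=\min\{\|v_1\|_2,\|v_2\|_2,\|\nabla v_2\|_2\}$. Note that $N(v+w)\ge N(v)-\|w\|_X$.

\subsection{A Priori Estimates}

Since $\mu>0$, we have $\kappa(T)\le\kappa_0e^{\mu T}$ with $\kappa_0=M\int_0^\infty(1+y^{-1/2})e^{-\mu y}\ud y<\infty$. Let $K_1=8M^2\kappa_0$. By Lemma~\ref{LWP}, if $\varepsilon=e^{\mu T}\|u_0\|_X$ satisfies $K_1\varepsilon\le1$, then
\begin{equation}\label{QUAD}
T<\Tm\qquad\text{and}\qquad\|u(T)-S(T)u_0\|_X\le K_1\varepsilon^2.
\end{equation}
It remains to find data whose linear evolution grows at the full rate.

\begin{lemma}\label{GROW}
There is $\beta\in(0,1)$ such that, for every $T>0$, some real-valued $v\in X$ satisfies $\|v\|_X=1$ and $N(S(T)v)\ge\beta e^{\mu T}$.
\end{lemma}

\begin{proof}
The set $\Omega=\{\xi:\ r_*/2<r<2r_*,\ e^{-\lambda T}>\frac12e^{\mu T}\}$ is open and contains the sphere $r=r_*$. Let $\wh v$ be the positive multiple of $\mathbf 1_\Omega\,(\frac{q+1}2,1)^{\mathsf T}$ for which $\|v\|_X=1$. It is real and even, so $v$ is real. On the fixed annulus $r_*/2<r<2r_*$, both $r$ and $q$ lie between positive constants. Hence $N(v)\ge2\beta$ for some $\beta\in(0,1)$ independent of $T$. Since $L\wh v=\lambda\wh v$, the Fourier transform of $S(T)v$ is $e^{-\lambda T}\wh v$. Thus $N(S(T)v)\ge\frac12e^{\mu T}N(v)\ge\beta e^{\mu T}$.
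\end{proof}

\subsection{Main Proofs}

Set $\varepsilon=\beta/(2K_1)$, $\eta_0=\beta\varepsilon$ and $C_0=1/\beta$. For $0<\eta<\eta_0$ we have $T_\eta>0$ and $\eta e^{\mu T_\eta}=C_0\eta_0=\varepsilon$. Take $v$ from Lemma~\ref{GROW} with $T=T_\eta$, and let $u_0=\eta v$. By \eqref{QUAD}, $T_\eta<\Tm$ and
\[
N(u(T_\eta))\ge N(S(T_\eta)u_0)-K_1\varepsilon^2\ge\beta\varepsilon-K_1\varepsilon^2=\frac{\eta_0}2.
\]
This proves Theorem~\ref{T3}. \qed

\section{Conclusion}

The stable half of the dichotomy of Ahn, Kim and Kim, with all its decay rates, follows from the single inequality \eqref{MAIN}. The halving of the rates at $A=1$ reflects the change of the diffusion length from $t^{1/2}$ to $t^{1/4}$. The unstable half needs only the local theory. The assumption $d\ge2$ was used once, in Lemma~\ref{CRIT}, so Theorems~\ref{T1} and~\ref{T3} also hold for $d=1$. The argument does not decide the case $A=1$, $d=1$.

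\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{LWP}}\label{A1}

We first show that
\begin{equation}\label{SG}
\|S(t)v\|_X\le Ce^{\mu t}\|v\|_X,\qquad\|S(t)(\nabla\cdot F,0)\|_X\le C(1+t^{-1/2})e^{\mu t}\|F\|_{H^s}.
\end{equation}
Put $E=S_{11}+S_{22}+(1+r)^{-1}S_{12}+(1+r)S_{21}$. By Plancherel's theorem, it suffices to prove $E\le Ce^{\mu t}$ and $rE\le C(1+t^{-1/2})e^{\mu t}$. From \eqref{ENT},
\[
E\le C\big(1+r\min\{1,\sqrt t\}\big)e^{-\lambda t}.
\]
For $r\le2\sqrt A$, both bounds follow from $-\lambda\le\mu$. For $r>2\sqrt A$ we have $\lambda\ge r^2-\sqrt A\,r\ge r^2/2$, so $(1+r\sqrt t)E\le C$. This proves \eqref{SG}. By dominated convergence, $S(t)$ is strongly continuous on $X$.

Give $\mathcal C([0,T];X)$ the norm $\|v\|_{X_T}=\sup_{t\le T}e^{-\mu t}\|v(t)\|_X$. Write $\Gamma v=S(\cdot)u_0+B(v,v)$, where $B(v,w)$ is the Duhamel term with source $-\nabla\cdot(v_1\nabla w_2)$. Since $H^s$ is an algebra,
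\[
\|(v_1\nabla w_2)(\tau)\|_{H^s}\le Ce^{2\mu\tau}\|v\|_{X_T}\|w\|_{X_T}.
\]
Hence \eqref{SG} gives, for a suitable $M\ge1$,
\[
\|S(\cdot)u_0\|_{X_T}\le M\|u_0\|_X,\qquad\|B(v,w)\|_{X_T}\le\kappa(T)\|v\|_{X_T}\|w\|_{X_T}.
\]
If $8M\kappa(T)\|u_0\|_X\le1$, then $\Gamma$ maps the closed ball of radius $2M\|u_0\|_X$ into itself with Lipschitz constant at most $\frac12$. So $\Gamma^k0$ converges to a solution $u$, and the bound on $B(u,u)$ gives \eqref{ERR}.

Since $\kappa(T)\to0$ as $T\to0$, every datum has a solution for a time that depends only on a bound for its norm. The bound on $B$ also shows that two solutions which agree at some time agree shortly afterwards. This gives the unique maximal solution and the blow-up criterion.

Finally, for $T<\Tm$, the equations show that $(\partial_t-\Delta)u\in L^2(0,T;H^{s-1}\times H^s)$. Then \eqref{REG} follows from the standard estimate
\[
\|w\|_{L^2(0,T;H^{k+1})}\le C_T\big(\|w(0)\|_{H^k}+\|(\partial_t-\Delta)w\|_{L^2(0,T;H^{k-1})}\big)
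\]
for the heat equation, used with $k=s$ and $k=s+1$. \qed

\subsection{Proof of Lemma~\ref{WT}}\label{A2}

Let $x=\rho(t)r$. We have $t\ge\rho(t)^2$, and also $t\ge\rho(t)^4$ when $A=1$. So \eqref{LAM} gives
\[
\lambda t\ge\gamma\min\{x^2,x^4\}\ge\gamma(x^2-1)
\]
for some $\gamma=\gamma(A)>0$. Since $(1+x)^3e^{\sqrt x-\gamma x^2/2}$ is bounded, \eqref{W1} follows.

The function $\rho$ is concave and vanishes at $0$, so $\rho(t)\le\rho(t-\tau)+\rho(\tau)$. Consequently
\[
1+\rho(t)r\le(1+\rho(t-\tau)r)(1+\rho(\tau)r),\qquad\Phi_{t-\tau}\Phi_\tau\le\Phi_t.
\]
These two facts, with \eqref{W1} at time $t-\tau$, give \eqref{W2}.

Finally, $\sqrt{y+z}\le\sqrt y+\frac12\sqrt z$ for $0\le z\le y$. Together with $|\xi|\le|\xi-\zeta|+|\zeta|$, this yields
\[
\Phi_t(\xi-\zeta)\Phi_t(\zeta)\le\Phi_t(\xi)\max\{\Phi_t(\xi-\zeta),\Phi_t(\zeta)\}^{1/2}.
\]
The last factor is at most $1$, and its integral in $\zeta$ is at most $2\|\Phi_t^{1/2}\|_1=C_d\,\rho(t)^{-d}$. Multiplying by $g(\xi-\zeta)g(\zeta)$ and integrating in $\zeta$ gives both bounds in \eqref{W3}. \qed

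\end{document}
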